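# Estimating multi-index models without symmetry: the Gaussian sample complexity is universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inverse regression estimates the index space of a multi-index model efficiently, but its guarantees depend on symmetries of the predictor distribution. For Gaussian predictors in $\mathbb R^D$, the sample size needed by efficient methods is of order $D^{\max\{1,k^*/2\}}$, where $k^*$ is the generative leap of the link. We prove that, for most index spaces, the same exponent holds for every standardized predictor distribution with bounded marginal moments and concentrated norm. No symmetry, independence, log-concavity or density is assumed. Above the threshold, a polynomial-time estimator that knows neither the distribution nor the link returns a list of bounded length containing an accurate estimate of the index space. A list is unavoidable in this generality, and it yields a consistent regression estimator. Below the threshold, we prove a matching lower bound against low-degree statistics, separately for every such distribution.

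## 1. Introduction

A response that depends on many predictors can often be explained by a few linear combinations of them. The *multi-index model* expresses this as

$$
Y\mid X\ \sim\ \pi(\,\cdot\mid A^\top X), \tag{1}
$$

where $X\in\mathbb R^D$, $A\in\mathbb R^{D\times d}$ with $d\ll D$, and $\pi$ is a Markov kernel from $\mathbb R^d$ to $\mathbb R$. We call $\pi$ the *link*, $\operatorname{Im}(A)$ the *index space*, and the law of $X$ the *design*. The regression model $Y=g(A^\top X)+\zeta$ with independent noise is a special case. Once the index space is known, only a $d$-dimensional problem remains.

Response-conditional least squares (RCLS), introduced by Klock, Lanteri and Vigogna [1], illustrates both the strength and the limits of fast index estimators. It slices the response, solves a least squares problem on each slice, and converges at rate $\sqrt{D/N}$ from $N$ samples. However, it may find only part of the index space. It also requires the *linear conditional mean* condition (LCM), that $\mathbb E[X\mid A^\top X]$ be linear. Imposed for all $A$ on a standardized design, LCM forces spherical symmetry [2]. This leaves a basic question: for an arbitrary link and a design without symmetry, how many samples does an efficient method need?

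In this work we answer the question for most index spaces. To make "most" precise, we fix the design and then draw $A$ with independent $\mathcal N(0,1/D)$ entries. The index space is then uniformly distributed, and $A^\top A\to\mathrm{Id}$. The answer turns out not to depend on the design.

### 1.1 Related work on index space estimation

Sliced inverse regression (SIR) [3] and RCLS need LCM. Second-order methods such as SAVE and directional regression (DR) [4, 5] also need a constant conditional variance (CCV). Methods based on local smoothing [6, 7] avoid both conditions, but their guarantees treat $D$ as fixed.

The classical defence of LCM is due to Hall and Li [8], building on Diaconis and Freedman [9]: in high dimension, LCM holds approximately for most directions. Steinberger and Leeb [10] obtained an approximate CCV under further conditions. These results concern the first two conditional moments and do not determine sample complexity.

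For Gaussian designs, the sample complexity was identified by Damian, Pillaud-Vivien, Lee and Bruna [11] for $d=1$, and by Damian, Lee and Bruna [12] in general; see also [13] and the survey [14]. It is $D^{\max\{1,k^*/2\}}$, with the lower bound holding for low-degree methods. Sharp extensions cover rotation-invariant designs [15, 16], and [17] treats perturbations of the Gaussian for single-index models with small exponent.

Beyond these cases, Diakonikolas, Kane and Ma [18] give robust polynomial-time dimension reduction for log-concave designs, and [19] studies gradient outer products of kernel estimators. Networks with random weights are learnable under arbitrary designs on the sphere, with an exponent that grows as the target error shrinks [20]. To our knowledge, the sharp exponent for general links was not known for any class of designs without rotation invariance.

| Method | Design | Links covered | Samples |
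|---|---|---|---|
| SIR, RCLS | LCM | some with $k^*=1$ | $D$ |
| SAVE, DR | LCM and CCV | some with $k^*\le2$ | $D$ |
| [12] | Gaussian | all | $D^{\max\{1,k^*/2\}}$ |
| [18] | log-concave | low-degree moment signal | polynomial in $D$ |
| This work, most $A$ | (A1)–(A3) below | all | $D^{\max\{1,k^*/2\}+o(1)}$ |

### 1.2 Content and contributions of this work

We use the following assumptions, with constants $C_p\ge1$ independent of $D$.

- **(A1)** $\mathbb EX=0$ and $\operatorname{Cov}(X)=\mathrm{Id}$.
- **(A2)** $\|\langle v,X\rangle\|_{L^p}\le C_p$ for all unit vectors $v$ and all $p\ge 1$.
- **(A3)** $\big\|\,\|X\|^2-D\,\big\|_{L^p}\le C_p\sqrt D$ for all $p\ge1$.

They hold for independent standardized coordinates with bounded moments, and for every isotropic sub-Gaussian law on the sphere or on the vertices of the cube. They hold for every isotropic log-concave law, where (A3) follows from the Kannan–Lovász–Simonovits theorem [21]. They also hold for mixtures such as $\frac12\mathcal N(0,\mathrm{Id}+M)+\frac12\mathcal N(0,\mathrm{Id}-M)$ with $\|M\|\le1$ and $\operatorname{tr}M=0$.

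**Index space estimation.** For every link, a polynomial-time algorithm outputs a list of bounded length that contains an estimate of any prescribed accuracy (Theorem 6). It needs

$$
N/D\to\infty\quad\text{if }k^*\le2,\qquad\qquad N\ge D^{k^*/2+\eta}\quad\text{if }k^*\ge3,
$$

for an arbitrary $\eta>0$. In particular, every link that SIR, RCLS, SAVE or DR recovers under a Gaussian design can be recovered from an essentially linear number of samples without LCM or CCV.

**Tightness.** For every design in the class and $N\le D^{k^*/2-\eta}$, statistics of degree $D^c$ in the responses cannot distinguish the model from one with fewer indices (Theorem 8). These statistics may depend arbitrarily on the predictors.

**Link function regression.** Validation over the list gives a consistent $d$-index regression estimator. For log-concave designs, it also gives a single consistent estimate of the index space (Theorem 10).

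These results concern the exponent of $D$ at fixed accuracy. We prove no convergence rate, and the constants are too large for practical use. As in [11, 12], the lower bound is a testing bound for a class of statistics and does not cover all polynomial-time algorithms.

### 1.3 Organization of the paper

Section 2 describes the estimator. Section 3 proves the upper and lower bounds, and Section 4 treats regression. The Appendix contains the concentration argument and an identifiability lemma.

### 1.4 General notation

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Euclidean or spectral, Frobenius and nuclear norms. The orthoprojector onto $V$ is $P_V$, and $Q_V=\mathrm{Id}-P_V$. For a tensor $S$ of order $j$, $S_{(1)}$ is its $D\times D^{j-1}$ flattening. If $j=2h$, then $S_\square$ is its $D^h\times D^h$ flattening.

The columns of $A$ are $a_1,\dots,a_d$. The matrix $A_t$ is $A$ with all columns after the $t$-th set to zero. Limits are taken as $D\to\infty$, with $d$ and $\pi$ fixed, along an arbitrary sequence of designs satisfying (A1)–(A3). Constants $C$ do not depend on $D$ or $N$.

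## 2. Index space estimation by response-weighted tensors

The estimator finds the columns of $A$ one at a time. Given approximations of the first few, it weights each sample by a function of the response and of the indices already found. It then looks for directions along which a weighted moment tensor is large. Its parameters are an order $k$ and a resolution $J$.

**Normalization.** Let $\rho=\|X\|/\sqrt D$. Set $\tilde X=X/\rho$ if $\rho\in[1/2,2]$, and $\tilde X=0$ otherwise. Thus $\|\tilde X\|\in\{0,\sqrt D\}$.

**Weights.** For each $m\le J$, consider the multilinear interpolants on the grid $2^{-m}\mathbb Z^{1+d}$ whose nodal values lie in $2^{-m}\mathbb Z\cap[-1,1]$ and vanish outside $[-m,m]^{1+d}$. Let $\Phi_J$ be the finite set of all these functions. They play the role of slices. Each is Lipschitz, and every Borel function bounded by one can be approximated from $\bigcup_J\Phi_J$ in $L^2$ of any probability measure.

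**Relaxation.** Put $\kappa=(2C_{2k})^{2k}$ and fix a constant $\Gamma\ge4(1+\kappa)^2$. Let $x_1,\dots,x_n$ be a batch of normalized predictors, let $j\le k$ and $h=\lfloor j/2\rfloor$, and define

$$
\hat G=\mathrm{Id}+\frac1n\sum_i x_i^{\otimes h}(x_i^{\otimes h})^\top .
$$

For a subspace $V$, let $\mathcal K_j(V)$ be the convex set of tensors $S$ of order $j$ that satisfy the following constraints.

- **(K1)** $\|S_{(1)}\|_*\le1$ and $P_VS_{(1)}=0$.
- **(K2)** $n^{-1}\sum_i\langle S,x_i^{\otimes j}\rangle^2\le\Gamma$.
- **(K3)** If $j=2h\ge4$, then $\|\hat G^{1/2}S_\square\hat G^{1/2}\|_*\le\Gamma$.
- **(K4)** If $j=2h+1\ge3$, there are a matrix $M$ and a fully symmetric tensor $W$ of order $4h$, viewed as a $D^{2h}\times D^{2h}$ matrix, such that
$$
\begin{pmatrix}M&S_{(1)}\\S_{(1)}^\top&W\end{pmatrix}\succeq0,\qquad \operatorname{tr}M\le1,\qquad\langle W,\hat G\otimes\hat G\rangle\le\Gamma,\qquad\frac1n\sum_i\langle W,x_i^{\otimes4h}\rangle\le\Gamma .
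$$

This set is a relaxation of the tensors $v\otimes u^{\otimes(j-1)}$ with $u,v$ unit vectors and $v\perp V$.

> **Algorithm 1.** Split the data into batches of size $n=\lfloor N/(dJ)\rfloor$, indexed by $t\le d$ and $\ell\le J$. Set $\mathcal L_0=\{0\}\subset\mathbb R^{D\times d}$.
>
> For $t=1,\dots,d$, and for every $B\in\mathcal L_{t-1}$, $\varphi\in\Phi_J$ and $j\le k$, do the following.
>
> 1. Set $V=\{0\}$.
> 2. For $\ell=1,\dots,J$, use batch $(t,\ell)$ to form $\hat T=n^{-1}\sum_i\varphi(Y_i,B^\top X_i)\tilde X_i^{\otimes j}$. Find $\hat S\in\mathcal K_j(V)$ maximizing $\langle S,\hat T\rangle$ to within $1/J$. Add to $V$ the left singular vectors of $\hat S_{(1)}$ with singular value at least $1/J$.
> 3. For each $b$ in a $1/J$-net of the unit ball of $V$, replace column $t$ of $B$ by $b$ and add the result to $\mathcal L_t$.
>
> Output $\mathcal L_d$.

**Remark 1 (Algorithmic complexity).** By (K1), $\dim V\le J^2$. The length of the list is therefore bounded in terms of $d,k,J$ alone. The algorithm solves a bounded number of semidefinite programs of size polynomial in $N$ and $D^k$.

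**Comparison with earlier methods.** Conditioning on previously found directions follows [12, 13]. Extracting a few directions from a tensor of bounded Frobenius norm is also central to [18], where the bound comes from log-concavity. Here it comes from the randomness of $A$, through a two-sample calculation in the spirit of [8].

Errors in the earlier directions can destroy this Frobenius bound, and (K2) makes the program insensitive to them. Constraint (K4) implements the Cauchy–Schwarz argument for tensors of odd order from [22, 23]. Weighting by $\hat G$ parallels degree normalization in semirandom refutation [24].

## 3. Guarantees

The exponent is defined by a $d$-dimensional Gaussian reference model. Let $Z\sim\mathcal N(0,\mathrm{Id}_d)$ and $Y^\circ\sim\pi(\cdot\mid Z)$, and write $Z_R=P_RZ$.

**Definition 2 (Generative leap [12]).** For a proper subspace $R\subset\mathbb R^d$, let $k(R)$ be the least degree of a polynomial $q$ such that $\mathbb E[q(Z_{R^\perp})\mid Y^\circ,Z_R]$ is not almost surely constant. The *generative leap* is $k^*=\max_Rk(R)$.

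We assume that $k^*$ is finite, which holds whenever the link does not factor through a proper subspace [12].

If $k(R)\ge2$, then $\mathbb E[Z_{R^\perp}\mid Y^\circ,Z_R]=0$, so the population directions of SIR and RCLS lie in $R$. If $k(R)\ge3$, the same is true of SAVE and DR. Under a Gaussian design, these methods can therefore be exhaustive only if $k^*=1$ and $k^*\le2$, respectively.

### 3.1 Population level

We first extract one new direction from the reference model.

**Lemma 3.** Let $R$ be a proper subspace and $j=k(R)$. There are a Borel function $\tau$ with $|\tau|\le1$, a unit vector $\theta\perp R$ and $\lambda>0$ with the following property. The function $\psi(z)=\int\tau(y,z_R)\,\pi(dy\mid z)$ is orthogonal in $L^2(\mathcal N(0,\mathrm{Id}_d))$ to all polynomials of degree less than $j$, and

$$
\mathbb E\big[\psi(Z)\langle\theta,Z\rangle^{j-1}Z\big]=\lambda\theta. \tag{2}
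$$

*Proof.* Choose a centered polynomial $q$ of degree $j$ such that $m=\mathbb E[q(Z_{R^\perp})\mid Y^\circ,Z_R]$ is nonzero. Put

$$
\tau=\tfrac12\big(\operatorname{sign}m-\mathbb E[\operatorname{sign}m\mid Z_R]\big).
$$

For every polynomial $q'$ of degree less than $j$, Definition 2 gives

$$
\mathbb E[\tau\,q'(Z_{R^\perp})\mid Z_R]=\mathbb E[q'(Z_{R^\perp})]\;\mathbb E[\tau\mid Z_R]=0. \tag{3}
$$

This proves the orthogonality.

Since $Z_R$ and $Z_{R^\perp}$ are independent, $\mathbb E[\tau q]=\frac12\mathbb E|m|>0$. By (3) and polarization, the form $\theta\mapsto\mathbb E[\tau\langle\theta,Z\rangle^j]$ does not vanish identically on $R^\perp$. Let $\theta$ maximize its absolute value on the unit sphere of $R^\perp$, and change the sign of $\tau$ if needed so that the value $\lambda$ is positive. The Lagrange condition gives the $R^\perp$-component of (2). The $R$-component vanishes by (3). ∎

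Starting from $R_0=\{0\}$, apply the lemma to $R_{t-1}$ and set $R_t=R_{t-1}\oplus\operatorname{span}\theta_t$. This produces an orthogonal matrix $O=(\theta_1|\cdots|\theta_d)$ that depends only on $\pi$. Replacing $A$ by $AO$ and $\pi(\cdot\mid z)$ by $\pi(\cdot\mid Oz)$ changes neither the data nor the law of $A$. In the proofs we may therefore assume that $\theta_t=e_t$.

Fix a stage $t$, with its quantities $j,\tau,\psi,\lambda$, and define

$$
T=\mathbb E_X\big[\psi(A^\top\tilde X)\,\tilde X^{\otimes j}\big].
$$

The next proposition replaces both LCM and CCV.

**Proposition 4.** We have $\mathbb E_A\|T\|_F^2\le(2C_{2j})^{2j}$. Moreover, with $u=a_t/\|a_t\|$,

$$
\big\|T_{(1)}u^{\otimes(j-1)}-\lambda u\big\|\to0\quad\text{in probability.}
$$

*Proof.* We have $|\langle v,\tilde X\rangle|\le2|\langle v,X\rangle|$. Conditioning on an independent copy $\tilde X'$ gives

$$
\|\langle\tilde X,\tilde X'\rangle\|_{L^p}\le2C_p\sqrt D. \tag{4}
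$$

By (A3), $\rho\to1$ in probability. The Cauchy–Schwarz inequality then yields

$$
\|\mathbb E\tilde X\tilde X^\top-\mathrm{Id}\|\le C_4^2\,\big\|\rho^{-2}1_{\{1/2\le\rho\le2\}}-1\big\|_{L^2}\to0. \tag{5}
$$

Given nonzero $\tilde X$ and $\tilde X'$, the vectors $A^\top\tilde X$ and $A^\top\tilde X'$ are standard Gaussian with cross-covariance $D^{-1}\langle\tilde X,\tilde X'\rangle\,\mathrm{Id}$. By Mehler's formula (P1) in the Appendix,

$$
\mathbb E_A\|T\|_F^2=\mathbb E\big[\psi(A^\top\tilde X)\psi(A^\top\tilde X')\langle\tilde X,\tilde X'\rangle^j\big]\le D^{-j}\,\mathbb E\langle\tilde X,\tilde X'\rangle^{2j}.
$$

The first claim follows from (4).

By Lemma 3, $\psi(z)z_t^{j-1}=\lambda z_t+\chi(z)$, where $\chi$ is orthogonal to all affine functions. Hence

$$
T_{(1)}a_t^{\otimes(j-1)}=\lambda\,\mathbb E[\tilde X\tilde X^\top]a_t+\mathbb E_X[\chi(A^\top\tilde X)\tilde X].
$$

By (P1) and (4), the expected squared norm of the last term is at most $CD^{-2}\mathbb E|\langle\tilde X,\tilde X'\rangle|^3\le CD^{-1/2}$. We conclude using (5) and $\|a_t\|\to1$. ∎

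Thus $u$ is nearly the image of a unit vector under a matrix of bounded Frobenius norm. It therefore lies close to the span of boundedly many leading singular vectors. That span may also contain spurious directions, which is the reason for the list.

### 3.2 Finite sample guarantees

In this subsection we assume $k\ge k^*$ and, for some fixed $\eta>0$,

$$
N/D\to\infty\quad\text{if }k\le2,\qquad\qquad N\ge D^{k/2+\eta}\quad\text{if }k\ge3. \tag{6}
$$

With so few samples, the empirical tensor need not be close to its mean in Frobenius norm. It is close when tested against the relaxation.

**Lemma 5.** Fix $K$, $J$ and $j\le k$. Let $(x_i,r_i)_{i\le n}$ be independent and identically distributed, with $x_i$ distributed as $\tilde X$ and $|r_i|\le3$. Let $T_n=n^{-1}\sum_ir_ix_i^{\otimes j}$ and suppose $\|\mathbb ET_n\|_F\le K$. Let $V$ be a fixed subspace, and let $u,v$ be fixed unit vectors with $v\perp V$. Then, uniformly over these choices:

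- **(a)** $\sup_{S\in\mathcal K_j(V)}|\langle S,T_n-\mathbb ET_n\rangle|\to0$ in probability;
- **(b)** $v\otimes u^{\otimes(j-1)}\in\mathcal K_j(V)$ with probability tending to one.

The proof is in Appendix A.2. We can now state the main result.

**Theorem 6.** Assume (A1)–(A3), $k\ge k^*$ and (6). For every $\varepsilon>0$ there is $J_0$, depending only on $\varepsilon,\pi,k,\Gamma$ and the constants $C_p$, such that for every $J\ge J_0$ and all sufficiently large $D$,

$$
\mathbb P\Big(\min_{B\in\mathcal L_d}\|B-AO\|_F\le\varepsilon\Big)\ge1-\varepsilon .
$$

The probability is over $A$ and the sample.

*Proof.* Take $O=\mathrm{Id}$. We show by induction on $t$ that, for every $\varepsilon>0$ and all sufficiently large $J$,

$$
\limsup_{D\to\infty}\ \mathbb P\Big(\min_{B\in\mathcal L_t}\|B-A_t\|_F>\varepsilon\Big)\le\varepsilon. \tag{7}
$$

The theorem follows from (7) with $t=d$ and $\varepsilon/2$. The case $t=0$ is trivial. For $t\ge1$, let $j,\tau,\psi,\lambda,T,u$ be as in Proposition 4.

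*Step 1: choice of constants.* By Proposition 4, choose $K$ such that $\mathbb P(\|T\|_F>K)\le\varepsilon/4$. Choose $\beta>0$ with $(1+4\sqrt\Gamma)\beta\le\lambda\varepsilon/8$. Choose $\varphi\in\bigcup_J\Phi_J$ such that

$$
\mathbb E\big[(\varphi-\tau)^2(Y^\circ,Z_{R_{t-1}})\big]\le\varepsilon\beta^2/64,
$$

and let $L\ge1$ be its Lipschitz constant.

Let $B\in\mathcal L_{t-1}$ be the element closest to $A_{t-1}$. For large $J$, we have $\varphi\in\Phi_J$, and the induction hypothesis gives

$$
\|B-A_{t-1}\|_F\le\min\{\varepsilon/4,\ \beta/(4L)\} \tag{8}
$$

outside an event of probability $\varepsilon/4+o(1)$. We follow the branch $(B,\varphi,j)$ of the algorithm.

*Step 2: the weights are close to ideal weights.* For a fresh sample, define

$$
r=\varphi(Y,B^\top X),\qquad r^\circ=\tau(Y,A_{t-1}^\top X)+\psi(A^\top\tilde X)-\psi(A^\top X).
$$

Then $|r^\circ|\le3$ and $\mathbb E[r^\circ\mid X,A]=\psi(A^\top\tilde X)$, so $\mathbb E[r^\circ\tilde X^{\otimes j}\mid A]=T$. The difference $r-r^\circ$ is the sum of the following three terms, which we measure in $L^2$ given $A$ and $B$.

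1. The term $\varphi(Y,B^\top X)-\varphi(Y,A_{t-1}^\top X)$ has norm at most $\beta/4$, by (A1) and (8).
2. Consider $(\varphi-\tau)(Y,A_{t-1}^\top X)$. Given $X$, the vector $A^\top X$ has law $\mathcal N(0,\rho^2\mathrm{Id})$, which tends to the standard Gaussian in total variation as $\rho\to1$. By Markov's inequality, the norm of this term is at most $\beta/4$ outside an event of probability $\varepsilon/4+o(1)$.
3. The norm of $\psi(A^\top X)-\psi(A^\top\tilde X)$ tends to zero in probability. Indeed, $\mathbb E(\psi(\rho Z)-\psi(Z))^2\to0$ as $\rho\to1$ for every bounded Borel $\psi$.

Hence, outside an event of probability $3\varepsilon/4+o(1)$, we have (8) and

$$
\|T\|_F\le K,\qquad\|T_{(1)}u^{\otimes(j-1)}-\lambda u\|\le\beta,\qquad\|r-r^\circ\|_{L^2}\le\beta .
$$

We condition on $A$ and on the batches of earlier stages, and assume these bounds.

*Step 3: one round.* Let $V$ be the subspace at the start of a round. It is independent of that round's batch. Apply Lemma 5(a) to the weights $r_i^\circ$, and apply (K2) with the Cauchy–Schwarz inequality to the bounded differences $r_i-r_i^\circ$. With probability $1-o(1)$,

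$$
\sup_{S\in\mathcal K_j(V)}|\langle S,\hat T-T\rangle|\le2\sqrt\Gamma\,\beta .
$$

If $Q_Vu=0$, there is nothing left to find. Otherwise put $v=Q_Vu/\|Q_Vu\|$. By Lemma 5(b), $v\otimes u^{\otimes(j-1)}$ is feasible with probability $1-o(1)$. Its inner product with $T$ is at least $\lambda\|Q_Vu\|-\beta$. Therefore

$$
\langle\hat S,T\rangle\ge\lambda\|Q_Vu\|-(1+4\sqrt\Gamma)\beta-1/J. \tag{9}
$$

Let $V_\ell$ be the subspace added in this round. By (K1), $\|\hat S\|_F\le1$, and the part of $\hat S_{(1)}$ with singular values below $1/J$ has Frobenius norm at most $J^{-1/2}$. Thus

$$
\langle\hat S,T\rangle\le\|P_{V_\ell}T_{(1)}\|_F+KJ^{-1/2}. \tag{10}
$$

*Step 4: some round must stall.* The spaces $V_1,\dots,V_J$ are mutually orthogonal by (K1). Hence $\sum_\ell\|P_{V_\ell}T_{(1)}\|_F^2\le K^2$, and some round has $\|P_{V_\ell}T_{(1)}\|_F\le KJ^{-1/2}$. In that round, (9) and (10) give

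$$
\|Q_Vu\|\le\frac\varepsilon8+\frac{2K+1}{\lambda\sqrt J}\le\frac\varepsilon4
$$

for large $J$. Later rounds only enlarge $V$. The net therefore contains a point within $\varepsilon/4+1/J$ of $u$. Together with (8) and $\|u-a_t\|\to0$, this proves (7). ∎

**Remark 7 (Scope).** Neither the list nor the restriction to most $A$ can be removed.

- Let $X$ equal $\sqrt2(\xi,0)$ or $\sqrt2(0,\xi)$ with equal probability, where $\xi\sim\mathcal N(0,\mathrm{Id}_{D/2})$. This design satisfies (A1)–(A3). For an even single-index link, the nearly orthogonal vectors $(a',a'')$ and $(a',-a'')$ give the same data distribution.
- If $X$ is uniform on $\{\pm1\}^D$, $A=e_1$ and $Y=(A^\top X)^2+\zeta$, then $Y$ is independent of $X$.

From (A3), the proof of Theorem 6 uses only that $\rho\to1$ in probability.

### 3.3 Tightness of the exponent

At least order $D$ samples are always needed, because the component of $A$ orthogonal to the observed predictors is independent of the data. We now show that the exponent $k^*/2$ is also necessary, in the low-degree sense, for every design.

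Choose $R$ with $k(R)=k^*$, and use coordinates in which $R$ is spanned by the first $t$ basis vectors. Write $A=(A',A'')$ accordingly. Reveal $A'$ and all predictors, and condition on them. We compare two laws for the responses.

- Under $\mathsf P$, they follow model (1), with $A''$ random.
- Under $\mathsf Q$, each $A''^\top X_i$ is replaced by an independent $w_i\sim\mathcal N(0,\mathrm{Id}_{d-t})$.

Under $\mathsf Q$ the model has only $t$ indices.

Following the notion of coordinate degree [25], a statistic has *degree at most $L$* if it is a sum of functions in $L^2(\mathsf Q)$, each depending on at most $L$ responses. Its dependence on the predictors and on $A'$ is unrestricted.

**Theorem 8.** Assume (A1)–(A3). Let $0<\eta<k^*/2$, $N\le D^{k^*/2-\eta}$ and $c=\eta/(4k^*)$. With probability tending to one over the predictors and $A'$, every statistic $F$ of degree at most $D^c$ satisfies

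$$
|\mathbb E_{\mathsf P}F-\mathbb E_{\mathsf Q}F|\le CD^{-\eta/4}\sqrt{\operatorname{Var}_{\mathsf Q}F}.
$$

*Proof.* Write $k=k^*$ and $\Sigma_{ii'}=\langle X_i,X_{i'}\rangle/D$. Use (A2), (A3), Markov's inequality with a large moment, and a union bound. With probability tending to one, every entry of $\Sigma-\mathrm{Id}$ is at most $D^{-1/2+c}$ in absolute value. We work on this event.

Since $\mathsf Q$ is a product measure, $F$ has a Hoeffding decomposition

$$
F=\mathbb E_{\mathsf Q}F+\sum_{1\le|I|\le D^c}F_I(Y_I).
$$

Each $F_I$ is centered in each of its variables, and $\operatorname{Var}_{\mathsf Q}F=\sum_I\|F_I\|^2$, with norms taken in $L^2(\mathsf Q)$. Put $\Psi_I(w_I)=\mathbb E_{\mathsf Q}[F_I\mid w_I]$, so that $\|\Psi_I\|\le\|F_I\|$.

Each $A'^\top X_i$ has a density. Definition 2 therefore shows that, for almost every $A'$, the conditional expectation $\mathbb E_{\mathsf Q}[q(w_i)\mid Y_i]$ is constant whenever $\deg q<k$. Consequently $\Psi_I$ is orthogonal to every product $\prod_{i\in I}q_i(w_i)$ in which some factor has degree less than $k$. Its Hermite expansion thus starts at total degree $k|I|$ or higher.

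Under $\mathsf P$, the vector $(A''^\top X_i)_{i\in I}$ has law $\mathcal N(0,\mathrm{Id}+E)$, where $E=(\Sigma_I-\mathrm{Id})\otimes\mathrm{Id}_{d-t}$. We have

$$
\|E\|_F^2\le\delta/2,\qquad\text{where }\delta=2dD^{-1+4c},
$$

and $\delta<1$ for large $D$. Let $\Lambda$ be the density of this law relative to the standard Gaussian, with Hermite components $\Lambda_m$. Then $\mathbb E_{\mathsf P}F_I=\langle\Psi_I,\Lambda\rangle$.

The odd components of $\Lambda$ vanish. For the one-dimensional law $\mathcal N(0,1+e)$, one has $\|\Lambda_{2m}\|^2=\binom{2m}m4^{-m}e^{2m}$. Diagonalizing $E$ therefore gives

$$
\sum_m\delta^{-m}\|\Lambda_{2m}\|^2=\det(\mathrm{Id}-E^2/\delta)^{-1/2}\le\big(1-\|E\|_F^2/\delta\big)^{-1/2}\le\sqrt2 .
$$

Only components with $2m\ge k|I|$ contribute to $\langle\Psi_I,\Lambda\rangle$. Hence

$$
|\mathbb E_{\mathsf P}F_I|^2\le\sqrt2\,\delta^{k|I|/2}\|F_I\|^2 .
$$

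Summing over $I$ with the Cauchy–Schwarz inequality,

$$
|\mathbb E_{\mathsf P}F-\mathbb E_{\mathsf Q}F|^2\le\sqrt2\,\operatorname{Var}_{\mathsf Q}(F)\sum_{m\ge1}(N\delta^{k/2})^m .
$$

Finally, $N\delta^{k/2}\le(2d)^{k/2}D^{-\eta/2}$. ∎

**Remark 9 (Heavy radial tails).** The proofs of Theorems 6 and 8 apply equally to vector-valued responses. Suppose $X=\rho U$, where $U$ lies on the sphere of radius $\sqrt D$ and satisfies (A1)–(A3), and $\rho>0$ is independent of $U$ with a fixed law. Taking $U$ as the predictor and $(Y,\rho)$ as the response covers such scale mixtures, with $k^*$ computed for the augmented link.

## 4. Regression in the reduced space

Let $g(z)=\int y\,\pi(dy\mid z)$ and $f(x)=g(A^\top x)$. As in [1], assume that $|g|\le1$ and that the conditional variance of $Y$ is bounded.

Take one further batch of $n$ samples. Among the functions $x\mapsto\varphi(0,B^\top x)$ with $\varphi\in\Phi_J$ and $B\in\mathcal L_d$, let $\hat f$ minimize the empirical squared error on this batch. Let $\hat P$ be the orthoprojector onto a $d$-dimensional subspace containing the columns of the selected $B$, and let $P$ be the orthoprojector onto $\operatorname{Im}(A)$.

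**Theorem 10.** Under the assumptions of Theorem 6, fix $\varepsilon>0$. For all sufficiently large $J$, and then all sufficiently large $D$, the following hold with probability at least $1-\varepsilon$.

- **(a)** $\mathbb E_X(\hat f(X)-f(X))^2\le\varepsilon$.
- **(b)** If the design is log-concave and $g$ is continuous and not constant along any direction, then $\|\hat P-P\|\le\varepsilon$.

*Proof.* (a) Take $O=\mathrm{Id}$. Choose $\varphi$ with $\mathbb E(\varphi(0,Z)-g(Z))^2\le\varepsilon^2/64$, and let $L\ge1$ be its Lipschitz constant. As in Step 2 above,

$$
\mathbb E_X(\varphi(0,A^\top X)-f(X))^2\le\varepsilon/16
$$

outside an event of probability $\varepsilon/4+o(1)$. Theorem 6, applied with accuracy $\min\{\varepsilon/4,\sqrt\varepsilon/(4L)\}$, then provides a candidate with mean squared error at most $\varepsilon/4$.

For each candidate $f'$, the batch average of $(Y-f'(X))^2-(Y-f(X))^2$ has mean $\mathbb E_X(f'-f)^2$ and variance $O(1/n)$. The number of candidates is bounded, so the selected one is within $o(1)$ of the best in probability.

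(b) Since $\hat f$ is a function of $\hat PX$, we have $\mathbb E_X\operatorname{Var}(f(X)\mid\hat PX)\le\mathbb E_X(\hat f-f)^2$.

For every bounded Lipschitz $\chi$, (P1), (4) and $\rho\to1$ show that $\mathbb E_X\chi(A^\top X)\to\mathbb E\chi(Z)$ in probability. Thus the law of $A^\top X$ given $A$ converges weakly to the standard Gaussian, in probability.

Apply (a) with a sufficiently small accuracy, and then Lemma 11 below. This makes $\|(\mathrm{Id}-\hat P)A\|$ arbitrarily small. The claim follows because $A^\top A\to\mathrm{Id}$ and both projectors have rank $d$. ∎

## Appendix

### A.1 Probabilistic results

We use four standard facts.

**(P1)** *(Mehler's formula.)* Let $Z,Z'$ be jointly Gaussian, each standard, with cross-covariance $\varrho\,\mathrm{Id}$. If $\chi$ is orthogonal to all polynomials of degree less than $m$, then $|\mathbb E\chi(Z)\chi(Z')|\le|\varrho|^m\,\mathbb E\chi(Z)^2$.

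**(P2)** *(Matrix Bernstein [26].)* Let $F_i$ be independent, identically distributed symmetric $m\times m$ matrices with $\|F_i\|\le b$ and $\|\mathbb EF_i^2\|\le b$. For $0<s\le1$,

$$
\mathbb P\Big(\Big\|\frac1n\sum_iF_i-\mathbb EF_1\Big\|>s\Big)\le2m\,e^{-ns^2/(4b)} .
$$

**(P3)** *(Matrix Khintchine [26].)* For fixed symmetric $m\times m$ matrices $F_i$ and independent uniform signs $\sigma_i$,

$$
\mathbb E\Big\|\sum_i\sigma_iF_i\Big\|\le\sqrt{2\log(2m)}\,\Big\|\sum_iF_i^2\Big\|^{1/2}.
$$

**(P4)** *(Tikhomirov [27].)* Let $\xi\in\mathbb R^D$ be centered and isotropic, with $\|\xi\|^2\le bD$ and $\mathbb E\langle v,\xi\rangle^6\le b$ for all unit $v$. For $n\ge2D$ independent copies, $\|n^{-1}\sum_i\xi_i\xi_i^\top-\mathrm{Id}\|\le C(b)\sqrt{D/n}$ with probability at least $1-1/D$.

### A.2 Proof of Lemma 5

Write $\Xi=T_n-\mathbb ET_n$. By Hölder's inequality, any product of at most $2k$ unit marginals of $\tilde X$ has absolute expectation at most $\kappa$.

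**Preliminaries for $j\ge3$.** Let $y_i=x_i^{\otimes h}$, $G=\mathbb E\hat G$ and $U_i=G^{-1/2}y_iy_i^\top G^{-1/2}$. Then

$$
0\preceq U_i,\qquad\|U_i\|\le D^h,\qquad U_i^2\preceq D^hU_i,\qquad\mathbb EU_i\preceq\mathrm{Id}.
$$

By (6), $n/D^h\ge D^\eta/C$. Fact (P2), with $b=9D^h$, shows that

$$
\Big\|\frac1n\sum_iU_i-\mathbb EU_1\Big\|\to0,\qquad\Big\|\frac1n\sum_ir_iU_i-\mathbb E[r_1U_1]\Big\|\to0 \tag{11}
$$

in probability. In particular, with probability tending to one,

$$
\tfrac12G\preceq\hat G\preceq2G. \tag{12}
$$

The tail bound in (P2), together with $\|\sum_iU_i\|\le nD^h$, also gives $\mathbb E\|\sum_iU_i\|^2\le Cn^2$.

**Proof of (b).** The tensor $S=v\otimes u^{\otimes(j-1)}$ satisfies (K1). The average in (K2) has mean at most $\kappa$ and variance $O(1/n)$, by (A2).

On the event (12), we have $w^\top\hat Gw\le2(1+\kappa)$ for every tensor product $w$ of $h$ unit vectors. This gives (K3), since $S_\square$ has rank one. For (K4), take $M=vv^\top$ and $W=u^{\otimes4h}$. Then $\langle W,\hat G\otimes\hat G\rangle\le4(1+\kappa)^2$, and the last average in (K4) again has mean at most $\kappa$ and variance $O(1/n)$.

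**Proof of (a) for $j\le2$.** By (K1), it suffices to show that $\|\Xi\|\to0$. For $j=1$, we have $\mathbb E\|\Xi\|^2\le9D/n$.

For $j=2$, write $r_i=(r_i+4)-4$ and let $\sigma_i$ be independent uniform signs. By (5), the vectors $\sigma_i\sqrt{r_i+4}\,x_i$ and $\sigma_ix_i$ have covariance bounded above and below. Apply (P4) to each of them after whitening.

**Proof of (a) for even $j\ge4$.** On the event (12), constraint (K3) gives $\|G^{1/2}S_\square G^{1/2}\|_*\le2\Gamma$. Hence

$$
|\langle S,\Xi\rangle|\le2\Gamma\,\Big\|\frac1n\sum_ir_iU_i-\mathbb E[r_1U_1]\Big\|,
$$

and we conclude by (11).

**Proof of (a) for odd $j=2h+1\ge3$.** Write

$$
\Xi_{(1)}=\frac1n\sum_i\Xi_i,\qquad\Xi_i=r_ix_i(y_i\otimes y_i)^\top-(\mathbb ET_n)_{(1)}.
$$

The block constraint in (K4) and $\operatorname{tr}M\le1$ give

$$
\langle S,\Xi\rangle^2\le\operatorname{tr}(\Xi_{(1)}W\Xi_{(1)}^\top)=\frac1{n^2}\sum_{i,i'}\operatorname{tr}(\Xi_iW\Xi_{i'}^\top). \tag{13}
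$$

Since $\hat G\succeq\mathrm{Id}$, we have $\operatorname{tr}W\le\Gamma$. Using also the last constraint in (K4), the terms with $i=i'$ contribute at most $2\Gamma(9D+K^2)/n$, which tends to zero.

For the other terms, put $\tilde W=(G\otimes G)^{1/2}W(G\otimes G)^{1/2}$. This matrix is positive semidefinite, and its trace is at most $4\Gamma$ on the event (12). Full symmetry of $W$ gives

$$
(y_i\otimes y_i)^\top W(y_{i'}\otimes y_{i'})=\langle W,y_iy_i^\top\otimes y_{i'}y_{i'}^\top\rangle=\langle\tilde W,U_i\otimes U_{i'}\rangle .
$$

Define

$$
w_{ii'}=r_ir_{i'}\langle x_i,x_{i'}\rangle,\qquad H_{ii'}=w_{ii'}\,U_i\otimes U_{i'}.
$$

Let $\bar H_{ii'}$ be $H_{ii'}$ centered separately in each of its two samples. By bilinearity, $\operatorname{tr}(\Xi_iW\Xi_{i'}^\top)=\langle\tilde W,\bar H_{ii'}\rangle$ for $i\ne i'$. It therefore suffices to prove

$$
n^{-2}\,\mathbb E\Big\|\sum_{i\ne i'}\bar H_{ii'}\Big\|\to0. \tag{14}
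$$

The sum in (14) is four times the average, over all subsets $I\subset\{1,\dots,n\}$, of $\sum_{i\in I,\,i'\notin I}\bar H_{ii'}$. For fixed $I$, symmetrize the two independent groups of samples in turn. This costs another factor of four and leaves

$$
\sum_{i\in I}\sigma_i\,U_i\otimes R_i,\qquad\text{where }R_i=\sum_{i'\notin I}\sigma_{i'}w_{ii'}U_{i'} .
$$

Condition on the data. Set $\omega=\max_{i\ne i'}|w_{ii'}|$ and $s^2=\|\sum_{i\le n}U_i^2\|$. We have $U_i^2\otimes R_i^2\preceq\|R_i\|^2\,U_i^2\otimes\mathrm{Id}$. Applying (P3) to the signs in $I$ therefore bounds the expected norm by $C\sqrt{\log D}\;s\max_i\|R_i\|$.

Next apply (P3) to the block diagonal matrix with blocks $R_i$. This gives

$$
\mathbb E_\sigma\max_i\|R_i\|\le C\sqrt{\log(nD)}\;\omega s .
$$

Since $s^2\le D^h\|\sum_iU_i\|$, we obtain

$$
\mathbb E\Big\|\sum_{i\ne i'}\bar H_{ii'}\Big\|\le C\log(nD)\,D^h\,\mathbb E\Big[\omega\Big\|\sum_iU_i\Big\|\Big]\le C\log(nD)\,D^h\,n\,\|\omega\|_{L^2}.
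$$

By (4), $\|\omega\|_{L^2}\le18\,C_p\,n^{2/p}\sqrt D$ for every $p\ge2$. The left side of (14) is thus at most

$$
C\log(nD)\,n^{2/p-1}D^{j/2},
$$

with $C$ depending on $p$. By (6), this tends to zero for a sufficiently large fixed $p$. ∎

### A.3 Identifiability under log-concave designs

**Lemma 11.** Let $g$ be continuous, bounded by one, and not constant along any direction. For every $\delta>0$ there is $\varepsilon_0>0$ with the following property. Suppose that $X$ is isotropic log-concave in dimension $D\ge2d$, and that:

- $\|A^\top A-\mathrm{Id}\|\le\varepsilon_0$;
- the law of $A^\top X$ is within bounded-Lipschitz distance $\varepsilon_0$ of $\mathcal N(0,\mathrm{Id})$;
- $P'$ is an orthoprojector of rank $d$ with $\mathbb E\operatorname{Var}(g(A^\top X)\mid P'X)\le\varepsilon_0$.

Then $\|(\mathrm{Id}-P')A\|\le\delta$.

*Proof.* Suppose there are counterexamples with $\varepsilon_0\to0$. Project each onto a $2d$-dimensional subspace containing $\operatorname{Im}(P')$ and $\operatorname{Im}(A)$. Use orthonormal coordinates $(x',x'')$ in which $x'$ parametrizes $\operatorname{Im}(P')$.

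The projected densities are isotropic log-concave on $\mathbb R^{2d}$, and this family is compact in $L^1$ (see [28]). Along a subsequence, the densities converge to a log-concave density $p$. The matrices converge to a matrix $A$ whose $x''$-block is nonzero. Under $p$, the vector $A^\top x$ is standard Gaussian.

The integrals $\int(g(A^\top x)-\phi(x'))^2p(x)\,dx$ converge along this subsequence, uniformly over $|\phi|\le1$. Hence $g(A^\top x)$ agrees almost everywhere with a function of $x'$ on the interior $\Omega$ of the support of $p$.

Choose $w$ with $v=A^\top(0,w)\ne0$. By continuity, $g(A^\top x)$ is constant on every segment in $\Omega$ parallel to $(0,w)$. The set $A^\top\Omega$ is convex and dense, so it equals $\mathbb R^d$. Thus $g$ is locally constant on every line parallel to $v$, and hence constant along $v$. This is a contradiction. ∎

## References

1. T. Klock, A. Lanteri, S. Vigogna. Estimating multi-index models with response-conditional least squares. arXiv:2003.04788.
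2. M. L. Eaton. A characterization of spherical distributions. *J. Multivariate Anal.*, 1986.
3. K.-C. Li. Sliced inverse regression for dimension reduction. *JASA*, 1991.
4. R. D. Cook. SAVE: a method for dimension reduction and graphics in regression. *Comm. Statist. Theory Methods*, 2000.
5. B. Li, S. Wang. On directional regression for dimension reduction. *JASA*, 2007.
6. Y. Xia, H. Tong, W. K. Li, L.-X. Zhu. An adaptive estimation of dimension reduction space. *JRSS B*, 2002.
7. A. Dalalyan, A. Juditsky, V. Spokoiny. A new algorithm for estimating the effective dimension-reduction subspace. *JMLR*, 2008.
8. P. Hall, K.-C. Li. On almost linearity of low dimensional projections from high dimensional data. *Ann. Statist.*, 1993.
9. P. Diaconis, D. Freedman. Asymptotics of graphical projection pursuit. *Ann. Statist.*, 1984.
10. L. Steinberger, H. Leeb. On conditional moments of high-dimensional random vectors given lower-dimensional projections. *Bernoulli*, 2018.
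11. A. Damian, L. Pillaud-Vivien, J. D. Lee, J. Bruna. Computational-statistical gaps in Gaussian single-index models. arXiv:2403.05529.
12. A. Damian, J. D. Lee, J. Bruna. The generative leap: sharp sample complexity for efficiently learning Gaussian multi-index models. 2025.
13. I. Diakonikolas, G. Iakovidis, D. M. Kane, L. Ren. Algorithms and SQ lower bounds for robustly learning real-valued multi-index models. arXiv:2505.21475.
14. J. Bruna, D. Hsu. Survey on algorithms for multi-index models. arXiv:2504.05426.
15. N. Joshi, H. Koubbi, T. Misiakiewicz, N. Srebro. Learning single-index models via harmonic decomposition. arXiv:2506.09887.
16. H. Latourelle-Vigeant, T. Misiakiewicz. Statistical-computational trade-offs in learning multi-index models via harmonic analysis. arXiv:2602.09959.
17. A. Zweig, L. Pillaud-Vivien, J. Bruna. On single-index models beyond Gaussian data. *NeurIPS*, 2023.
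18. I. Diakonikolas, D. M. Kane, M. Ma. Robust learning of multi-index models under logconcave distributions via weak partial learners. arXiv:2610.41961.
19. L. Zhu, D. Davis, D. Drusvyatskiy, M. Fazel. Average gradient outer product in kernel regression provably recovers the central subspace for multi-index models. arXiv:2605.15082.
20. A. Daniely, N. Srebro, G. Vardi. Most neural networks are almost learnable. *NeurIPS*, 2023.
21. P. Bizeul, B. Klartag, J. Lehec. Presenting a proof of the Kannan–Lovász–Simonovits conjecture. arXiv:2610.05474.
22. S. R. Allen, R. O'Donnell, D. Witmer. How to refute a random CSP. *FOCS*, 2015.
23. B. Barak, A. Moitra. Noisy tensor completion via the sum-of-squares hierarchy. *COLT*, 2016.
24. J.-T. Hsieh, P. K. Kothari, S. Mohanty. A simple and sharper proof of the hypergraph Moore bound. *SODA*, 2023.
25. D. Kunisky. Low coordinate degree algorithms I: universality of computational thresholds for hypothesis testing. *Ann. Statist.*, 2025.
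26. J. A. Tropp. An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.*, 2015.
27. K. Tikhomirov. Sample covariance matrices of heavy-tailed distributions. *IMRN*, 2018.
28. M. Cule, R. Samworth. Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. *Electron. J. Stat.*, 2010.
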